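\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\cir}{circ}
\DeclareMathOperator{\Var}{Var}

\title{Hamilton cycles in the giant block of a random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gilbert random geometric graph is known to become Hamiltonian as soon as it is 2-connected. We prove that its giant 2-connected block becomes Hamiltonian much earlier, and we find the exact moment: it is when the last pair of nonadjacent vertices of degree two with the same neighbors disappears. In the plane this happens at average degree $(0.6215\ldots+o(1))\log n$, and we obtain the limit law.

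The hitting time result holds in every dimension $d\ge2$ and for every $p$-norm. We also determine asymptotically how many vertices of the giant block a longest cycle misses, at all radii tending to infinity.
\end{abstract}

\section{Introduction}

Let $\cP$ be a Poisson process of density one in a square $S_n$ of area $n$. The Gilbert model $G_r$ is the graph on $\cP$ whose edges are the pairs at distance at most $r$. We keep the points fixed and let $r$ increase. An event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$.

Penrose (see \cite{Pen}) showed that $G_r$ becomes 2-connected when $\pi r^2=(1+o(1))\log n$, and asked whether it becomes Hamiltonian at the same radius. D\'iaz, Mitsche and P\'erez \cite{DMP} proved that the two radii agree to first order. Balogh, Bollob\'as, Krivelevich, M\"uller and Walters \cite{BBKMW} proved that whp they are equal, in every dimension and for every $p$-norm. The question was also answered in \cite{MPW}, which treats any fixed number of edge-disjoint Hamilton cycles. There are now rainbow versions \cite{BBPP,FP}, and a version in which the points arrive one at a time \cite{IL}.

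These hitting times all lie above the connectivity threshold. However, one can ask whether 2-connectivity is the only obstacle to a cycle at smaller radii too. A \emph{block} is a maximal 2-connected subgraph, so every cycle lies in a block. Fix any $0<\gamma<1$ and call a block \emph{giant} if it has at least $\gamma n$ vertices. The theorem of \cite{BBKMW} says that the giant block is Hamiltonian once it is the whole graph. We determine all the radii at which it is Hamiltonian.

Call two vertices \emph{twins} if they are nonadjacent, have degree two, and have the same neighbors. A cycle through both has length four, so a giant block containing twins is not Hamiltonian. Let $T(G)$ be the number of pairs of twins in $G$, and let
\[
\tau=\sup\{r: T(G_r)>0\}.
\]

\begin{theorem}\label{t:plane}
In the two-dimensional Gilbert model, whp the radii $r$ for which $G_r$ has a Hamiltonian giant block are exactly those with $r\ge\tau$. If $\alpha$ is fixed and
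\[
\Bigl(\frac{4\pi}3+\frac{\sqrt3}2\Bigr)r^2=\log n+2\log\log n+\alpha,
\]
then the probability that $G_r$ has a Hamiltonian giant block tends to $\exp(-\beta e^{-\alpha})$, where
\[
\beta=\frac{\pi}{2\sqrt3}\biggl(\frac{4\pi-3\sqrt3}{8\pi+3\sqrt3}\biggr)^2 .
\]
\end{theorem}

Thus the transition occurs at $\pi r^2=(0.6215\ldots+o(1))\log n$, when the expected number of isolated vertices still exceeds $n^{0.37}$. The property is not monotone, so part of the assertion is that there is only one transition.

The model extends to a cube $S_n$ of volume $n$ in $\R^d$ with a $p$-norm. Write $B(x)$ for the closed unit ball about $x$, $\theta$ for its volume, and $|\cdot|$ for Lebesgue measure (or the size of a finite set). With $W=\R^2\times[0,\infty)^{d-2}$, put
\[
V=\inf\bigl\{|(B(u)\cup B(v))\cap W| : u,v\in W,\ \|u-v\|\ge1\bigr\}.
\]

\begin{theorem}\label{t:hit}
Fix $d\ge2$ and $1\le p\le\infty$. Then whp, for all $r\ge0$,
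\[
G_r\text{ has a Hamiltonian giant block}\quad\Longleftrightarrow\quad r\ge\tau .
\]
Moreover, $V\tau^d=(2/d+o(1))\log n$ whp.
\end{theorem}

This contains Theorems 1 and 2 of \cite{BBKMW}. Indeed, define $r$ by $2^{2-d}\theta r^d=0.9(2/d)\log n$. We shall see that $V\ge\frac32\cdot2^{2-d}\theta$, so $r>\tau$ whp. There are $n^{2/d-o(1)}$ disjoint balls of radius $1.01^{1/d}r$ centered on a two-dimensional face of $S_n$. Independently, with probability at least $n^{-0.91(2/d)}$, each contains just one point, lying close enough to the center to be isolated. Hence whp the graph becomes 2-connected only after $\tau$, and it is then its own giant block.

\subsection*{The longest cycle}

Before $\tau$, twins account for almost all of the failure of Hamiltonicity. Let $\bl(G)$ be the order of the largest block of $G$, and let $\cir(G)$ be the length of its longest cycle.

\begin{theorem}\label{t:circ}
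Fix $d\ge2$ and $1\le p\le\infty$, and let $\omega=\omega(n)\to\infty$. There is $\xi=\xi(n)\to0$ such that whp the following holds for all $r\ge\omega$. The graph $G_r$ has one block of order $(1+o(1))n$, all its other blocks have order $o(n)$, and
\[
(1-\xi)T(G_r)\le \bl(G_r)-\cir(G_r)\le(1+\xi)T(G_r).
\]
\end{theorem}

Earlier estimates for the longest cycle in the Gilbert model were given by Ganesan \cite{Gan}. For the Erd\H{o}s--R\'enyi graph, the counterpart of our threshold is \L uczak's theorem \cite{Luc} that the 2-core becomes Hamiltonian at average degree $(\frac13+o(1))\log n$. See \cite{KLS} for higher cores and \cite{AF} for the longest cycle.

The tessellation below, with its sea and its close and far cells, is taken from \cite{BBKMW}, which builds on \cite{DMP}. At the radii considered there, the far vertices in any one place form a clique, and 2-connectivity suffices to collect them. This fails at our radii, and our main task is to understand what replaces it.

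\section{Proof of Theorem \ref{t:circ}}\label{s:circ}

There are six stages. The first describes the sets that can be surrounded by an empty region of nearly minimal volume. The second and third tessellate the cube and reduce the problem to separate ``islands.'' The fourth describes the difficult islands, the fifth counts them, and the sixth treats all radii together.

Throughout, $c$ denotes a positive constant which may change from line to line. Expected numbers of configurations are computed by the Mecke formula (see \cite[Theorem 1.6]{Pen}).

\subsection*{Stage 1: Geometry}

For $1\le m\le d$ let $W_m=\R^m\times[0,\infty)^{d-m}$ and $\theta_m=2^{m-d}\theta$. The set $W_m$ models the cube near a face of dimension $m$. For $F\subset W_m$, let $F_t$ be the set of points of $W_m$ within distance $t$ of $F$. Define
\[
V_m=\inf\{|\{u,v\}_1|:u,v\in W_m,\ \|u-v\|\ge1\}\quad(m\ge2),\qquad V_1=V_2/2 .
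\]
Thus $V=V_2$.

For $m<d$, let $\widetilde F\subset W_{m+1}$ consist of $F$ and its mirror image in the hyperplane $x_{m+1}=0$. A point of $W_m$ is at least as near to a point of $F$ as to its image, so $\widetilde F_t$ consists of $F_t$ and its mirror image. Hence $|\{u,v\}_1|\ge V_m$ whenever $\|u-v\|\ge1$, also for $m=1$. Repeated reflection gives
\begin{equation}\label{e:reflect}
|\{u,v\}_1|\ge2^{m-d}|B(u)\cup B(v)|,
\end{equation}
and similarly for other radii. If $\|u-v\|\ge1$, then $B(v)$ lies on one side of a hyperplane through $u$, so it covers at most half of $B(u)$. Using the pair $0,e_1$ for the upper bound, we get
\begin{equation}\label{e:V}
\tfrac32\theta_m\le V_m<2\theta_m,\qquad\text{and hence}\qquad V_m\ge mV/2 .
\end{equation}
(For $m\ge3$ the last inequality uses $\frac32\theta_m/m\ge\theta_2$.)

Call a linear functional \emph{horizontal} if it depends only on $x_1,x_2$ and its maximum on $B(0)$ is $1$. Any two points have the same value under some horizontal functional. The next lemma uses a translation argument of the kind found in \cite[Chapter 5]{Pen}.

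\begin{lemma}\label{l:slab}
Let $m\ge2$, let $F\subset W_m$ be compact, and let $\phi$ be horizontal. For all $t>0$ and $h\in\R$,
\[
|F_t\setminus F|\ge|F_t\cap\{|\phi-h|\le t\}| .
\]
In particular, $|F_t\setminus F|\ge|\{u,v\}_t|$ for all $u,v\in F$.
\end{lemma}

\begin{proof}
Take a unit vector $e$ in the span of $e_1,e_2$ with $\phi(e)=1$. The sets $(F\cap\{\phi>h\})+te$ and $(F\cap\{\phi<h\})-te$ lie in $F_t$, on opposite sides of the slab, and have total volume $|F|$. For the last assertion choose $\phi$ and $h$ with $\phi(u)=\phi(v)=h$.
\end{proof}

Call a compact set $F\subset W_m$ \emph{$\eta$-light} if $|F_{1-\eta}\setminus F|\le V_m+\eta$. This condition becomes stronger as $\eta$ decreases.

\begin{lemma}\label{l:light}
There are constants $1<\kappa<2$ and $c_0>0$ such that, for each $0<\eps<1$, the following holds for all sufficiently small $\eta$. Let $F\subset W_m$ be $\eta$-light, and let $u,v\in F$ with $\|u-v\|\ge1$.
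\begin{enumerate}
\item[(a)] We have $\|u-v\|\le\kappa$.
\item[(b)] If $w\in F$ and $\|w-v\|\ge1$, then $\|u-w\|\le\eps$.
\item[(c)] For every such $w$,
\begin{equation}\label{e:gain}
|(\{u\}_1\mathbin{\triangle}\{w\}_1)\setminus\{v\}_1|\ge c_0\|u-w\|^{d-1}.
\end{equation}
\item[(d)] There is a hyperplane such that every $a\in W_m$ at distance at least $\eps$ from it satisfies $|\{a\}_1\setminus\{u,v\}_1|\ge c_0\eps^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (a) and (b) for $m\ge2$. Lemma \ref{l:slab} and reflection give
\[
V_m+\eta\ge2\theta_m(1-\eta)^d-|B(u)\cap B(v)| .
\]
The last volume is $O(2-\|u-v\|)$ when $\|u-v\|\le 2$, and zero otherwise. Since $V_m<2\theta_m$, this proves (a).

Suppose that (b) fails along a sequence $\eta\to0$. By (a) the offending triples have bounded diameter. Translating a triple along the first $m$ axes, or toward a wall while staying at distance at least one from it, does not change the volumes of its neighborhoods. So we may apply Lemma \ref{l:slab} and pass to a limit. We obtain $u,v,w\in W_m$ with $u\ne w$ and $1\le\|u-v\|,\|w-v\|\le\kappa$, and a horizontal $\phi$ with $\phi(u)=\phi(v)$, such that
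\[
|\{x,y\}_1|\le V_m\quad\text{for }x,y\in\{u,v,w\},\qquad |\{u,v,w\}_1\cap\Sigma|\le V_m,
\]
where $\Sigma=\{|\phi-\phi(u)|\le1\}$.

Suppose that $p<\infty$ and $(d,p)\ne(2,1)$. The closed set $\{u,v\}_1\subset\Sigma$ already has volume $V_m$, and the convex set $\{w\}_1\cap\Sigma$ has nonempty interior. Hence $\{w\}_1\cap\Sigma\subset\{u,v\}_1$. If $\phi(w)\neq\phi(u)$, then a bounding hyperplane of $\Sigma$ meets $\{w\}_1$ in a set of dimension $d-1$. But it meets each of $B(u),B(v)$ in a point if $p>1$, and in at most a segment if $p=1$. Thus $\phi(w)=\phi(u)$. It follows that $\{w,v\}_1\subset\{u,v\}_1$, and comparing volumes shows that these sets are equal. By symmetry assume that $u_1\ge v_1$. Then
\begin{equation}\label{e:pole}
\|u+e_1-v\|\ge2^{1/p}>1,
\end{equation}
so $u+e_1\in B(w)$, which forces $w_1>u_1$. Now $w_1\ge v_1$, and the same argument gives $u_1>w_1$, a contradiction.

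If $p=\infty$, then $V_m=\frac32\theta_m$. By \eqref{e:reflect}, a pair with $\|x-y\|\ge1$ and $|\{x,y\}_1|\le V_m$ must have $x-y=\pm e_i$ for some $i$. Moreover $i\le m$, since otherwise $|\{x,y\}_1|\ge2\theta_m$. Both $u-v$ and $w-v$ have this form. Then $u-w$ has norm at least one and does not have this form, again a contradiction. The case $(d,p)=(2,1)$ follows, since the $\ell_1$ and $\ell_\infty$ planes are linearly isometric.

For $m=1$, the set $\widetilde F$ is $2\eta$-light in $W_2$, which gives (a) and (b). Applying (b) to the mirror images of $u$ and $v$ also shows that
\begin{equation}\label{e:wall}
u_2,v_2\to0\quad\text{uniformly as }\eta\to0\qquad(m=1).
\end{equation}

We turn to (c). By (b) we may assume that $\rho=\|u-w\|$ is as small as we wish. If $p=\infty$, the compactness argument above, together with \eqref{e:wall}, shows that $u-v$ is close to $\pm e_i$ for some $i\le m$, say to $e_1$. The parts of $\{u\}_1$ and $\{w\}_1$ in $\{x_1>v_1+1\}$ are then boxes with all sides at least $1/2$. In some coordinate their upper ends differ by $\rho$, so their symmetric difference has volume at least $2^{1-d}\rho$. The isometry now settles $(d,p)=(2,1)$ with $m=2$. It also shows that $u-v$ is then close to one of $(\pm\frac12,\pm\frac12)$, so by \eqref{e:wall} the case $(d,p)=(2,1)$, $m=1$ does not arise.

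In the remaining cases assume that $u_1\ge v_1$, and fix a small $\delta=\delta(d,p)>0$. For $x\in\{u,w\}$ and $y=(y_2,\dots,y_d)$ in the box $\Pi=\prod_{i\ge2}[\min(u_i,w_i),u_i+\delta]$, put
\[
f_x(y)=x_1+\Bigl(1-\sum_{i\ge2}|y_i-x_i|^p\Bigr)^{1/p}.
\]
The open segment from $(f_u(y),y)$ to $(f_w(y),y)$ lies in $\{u\}_1\mathbin{\triangle}\{w\}_1$, and it misses $B(v)$ by \eqref{e:pole}. So it suffices to bound $\int_\Pi|f_w-f_u|$ from below.

If $p>1$, then on the smaller box $\delta/2\le y_i-u_i\le\delta$ we have
\[
f_w-f_u=\langle w-u,g\rangle+O(\rho^2),\qquad g=(1,z_2^{p-1},\dots,z_d^{p-1}),\quad z_i=\frac{y_i-u_i}{f_u(y)-u_1}.
\]
The vectors $z$ fill a set with nonempty interior. Hence $x\mapsto\int|\langle x,g\rangle|\,dy$ is a norm on $\R^d$, independent of $u$, and our integral is at least $c\rho$. If $p=1$ and $d\ge3$, then
\[
f_w-f_u=w_1-u_1+\sum_{i\ge2}(|y_i-u_i|-|y_i-w_i|).
\]
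When $|w_1-u_1|\ge3\rho/4$, this has modulus at least $\rho/2$ everywhere. Otherwise $|w_i-u_i|\ge\rho/(4d)$ for some $i\ge2$, and the function has slope $\pm2$ in $y_i$ between $u_i$ and $w_i$. In both cases the integral is at least $c\rho^2\ge c\rho^{d-1}$. This proves (c).

For (d) with $m\ge2$, take the hyperplane $\phi=\phi(u)$, where $\phi$ is horizontal and $\phi(u)=\phi(v)$. Let $e$ be as in Lemma \ref{l:slab}, with its sign chosen to point to the side containing $a$. For $m=1$ take the hyperplane $x_2=0$ and $e=e_2$; by \eqref{e:wall} we may assume that $u_2,v_2\le\eps/2$. In either case the open ball of radius $\eps/4$ about $a+(1-\eps/4)e$ lies in $B(a)$ and misses $B(u)\cup B(v)$. At least a proportion $2^{-d}$ of it lies in $W_m$.
\end{proof}

From now on fix $\eps=\min(\frac12,c_0/(8\theta))$ and a corresponding $\eta<1/10$. \emph{Light} will mean $\eta$-light.

\subsection*{Stage 2: Tessellation}

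We may assume that $\omega\le\log\log n$. Divide the radii into \emph{windows} $\lambda\le r^d\le\lambda+1$, where $\lambda$ is an integer with $\lfloor\omega^d\rfloor\le\lambda\le C\log n$ and $C$ is a large constant. Until Stage 6 we work in one window. All estimates are uniform over the windows.

Rescale lengths by $\lambda^{-1/d}$. The process now has density $\lambda$ in a cube $S$ of side $\ell=(n/\lambda)^{1/d}$, and the radius $t$ runs from $1$ to $(1+1/\lambda)^{1/d}<2$. Neighborhoods $F_t$ are now taken in $S$. A set of bounded diameter has \emph{type} $m$ if exactly $d-m$ facets of $S$ lie within distance $3$ of it. No two of these facets are opposite, so for $m\ge1$ we may regard the set as lying in $W_m$ and ask whether it is light.

Tile $S$ with cubical \emph{cells} of side $s\in[\eta/(4d),\eta/(2d)]$. Each cell has diameter at most $\eta/2$. Let $\widehat G$ be the graph in which two cells are adjacent if every point of one is within distance $1$ of every point of the other. Let the constant $\Delta$ bound the number of cells within distance $2$ of a cell, itself included. A cell is \emph{full} if it contains at least $M=5\Delta^2$ points. The probability $q$ that a cell is nonfull satisfies $q\le\lambda^Me^{-\lambda s^d}$. Fix an integer constant $U$ with $Us^d\ge2\theta+1$, and put $L=6U^d$.

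A \emph{cluster} is a component of the nonfull cells, where cells are linked if they touch, even at a corner. A cluster \emph{covers} all cells in the smallest axis-parallel box containing it. There are at most $(3^de)^j$ linked sets of $j$ cells containing a given cell. So, for fixed $k$, the probability that a given cell is covered by a cluster of at least $k$ cells is at most
\begin{equation}\label{e:cover}
\sum_{j\ge k}(2j+1)^d(3^deq)^j=O(q^k).
\end{equation}
With probability $1-O(\lambda q)$ the following hold:
\begin{enumerate}
\item[(i)] no cluster meets two opposite facets of $S$;
\item[(ii)] no covered cell is within distance $d(L+3)$ of a corner of $S$;
\item[(iii)] the covered cells contain at most $n/\lambda$ points.
\end{enumerate}
Indeed, (i) fails with probability at most $(\ell/s)^d(3^deq)^{\ell/s}=O(q)$, and (ii) follows from \eqref{e:cover}. Adding a point cannot make a cell covered, so the expected number of points in covered cells is $O(nq)$, which gives (iii). The failure probabilities sum to $o(1)$ over the windows. We assume (i)--(iii) in all deterministic arguments, and also that $|\cP|=(1+o(1))n$. Expectations are always unconditional.

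\begin{lemma}\label{l:sea}
All uncovered cells lie in one component of the subgraph of $\widehat G$ induced by the full cells.
\end{lemma}

\begin{proof}
Regard the cells as the vertices of the usual grid, which is a subgraph of $\widehat G$. We use \cite[Lemma 15]{BBKMW}: if a set $E$ of cells and its complement are both connected in the grid, then the set of cells outside $E$ with a grid neighbor in $E$ is connected when diagonal steps are allowed.

Suppose that the nonfull cells separate two uncovered cells $Q,Q'$ in the grid. Take a minimal separating set of nonfull cells, and let $E$ be the component of $Q$ after its removal. By minimality, each cell of the separator has neighbors both in $E$ and in the component of $Q'$. So the complement of $E$ is connected, and the quoted lemma puts the separator inside one cluster. But by (i), and since $d\ge2$, the cells not covered by this cluster form a connected set in the grid. This set contains $Q$ and $Q'$, a contradiction.
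\end{proof}

This component is the \emph{sea}. A cell outside the sea is \emph{close} if it has a $\widehat G$-neighbor in the sea, and \emph{far} otherwise. Close cells are nonfull and far cells are covered. Link two far cells if their distance is at most $5$, and call the resulting components \emph{islands}. None of these notions depends on $t$.

\subsection*{Stage 3: Using the sea to join the islands}

Let $G$ be the graph at some radius $t$ in the window. Let $R$ be the set of points in sea cells or close cells, and call the other points far. Form $G^*$ from $G$ by making $R$ a clique. The exchange that opens the next proof is standard in algorithms for unit disk graphs; see \cite{IK}.

\begin{lemma}\label{l:clique}
If $R\subset A\subset\cP$ and $G^*[A]$ is Hamiltonian, then so is $G[A]$.
\end{lemma}

\begin{proof}
Partition $A$ into cliques of $G^*$, namely $R$ and one part for each far cell. Take an oriented Hamilton cycle with as few edges between different parts as possible. If two edges $xy,x'y'$ led from one part to the same other part, we could replace them by $xx',yy'$. Hence at most two edges join any two parts. Call a point of $R$ \emph{busy} if it has a far neighbor on the cycle. Each cell has at most $2\Delta$ busy points, so in particular the cycle has an edge inside $R$.

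Delete all edges inside $R$ from the cycle. The nontrivial paths that remain are paths of $G$ with busy ends. In each close cell, join the nonbusy points, if any, into one further path. Call all these paths \emph{pieces}. They partition $A$, apart from the nonbusy points of the sea. Each cell contains at most $2\Delta+2$ ends of pieces, where a one-point piece has two ends.

Assign each end to a sea cell equal or adjacent to its own cell. Form a multigraph on the sea with one edge, possibly a loop, for each piece. Add a spanning tree of the sea. Working inward from the leaves, double some tree edges so that all degrees become even. The degrees are at most $\Delta(2\Delta+4)$, so an Euler tour visits each cell at most $\Delta(\Delta+2)\le M-2\Delta$ times. Split the nonbusy points of each sea cell into nonempty groups, one for each visit. Following the tour through the groups and the pieces gives a Hamilton cycle of $G[A]$.
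\end{proof}

In particular $G[R]$ is Hamiltonian, so $R$ lies in a block $\cB$. By (iii), $\cB$ has order $(1+o(1))n$, and every other block has order at most $n/\lambda+1$. So every longest cycle lies in $\cB$. A far point belongs to $\cB$ exactly when it has two paths to $R$ that share only their first vertex.

Let $I$ be the set of points in an island. All neighbors of $I$ lie in $I\cup R$, so the graph
\[
H_I=G^*[R\cup(I\cap\cB)]
\]
is 2-connected. The \emph{loss} of the island is the least number of vertices of $H_I$ missed by a cycle of $H_I$ containing $R$. Points of $R$ have degree at least $M-1$, so any two twins are far and lie in the same island. Call an island \emph{ordinary} (at radius $t$) if either
\begin{itemize}
\item it has no twins and its loss is zero; or
\item it has exactly one pair of twins, this pair lies in $\cB$, and its loss is at most one.
\end{itemize}
Call the other islands \emph{difficult}.

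\begin{lemma}\label{l:sum}
If the difficult islands contain $k$ points in total, then $|\bl(G)-\cir(G)-T(G)|\le\Delta k$.
\end{lemma}

\begin{proof}
Let $T_0$ be the number of ordinary islands with twins. The twins of a given vertex are pairwise nonadjacent and have a common neighbor, so there are at most $\Delta$ of them. Thus $T_0\le T(G)\le T_0+\Delta k$. A longest cycle misses a vertex from each pair of twins, so $\bl(G)-\cir(G)\ge T_0$.

For each island take a cycle attaining its loss. By (ii), some point of $R$ has no far neighbor, so this cycle has an edge inside $R$. Delete all such edges and keep the nontrivial paths. These have their ends in $R$, and paths from different islands are disjoint because the islands are more than $2t$ apart. They can therefore be joined into a cycle of $G^*$ containing $R$. By Lemma \ref{l:clique}, $\bl(G)-\cir(G)\le T_0+k$.
\end{proof}

\subsection*{Stage 4: The structure of the difficult islands}

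We first set aside the islands that are large or not light. Call a cell $Q$ \emph{bad} if either
\begin{itemize}
\item at least $U^d$ covered cells lie within distance $L$ of $Q$; or
\item for some $m\ge1$, the cell $Q$ is within distance $L+3$ of at least $d-m$ facets, and the nonfull cells within distance $L+1$ of $Q$ have total volume more than $V_m+\eta$.
\end{itemize}

\begin{lemma}\label{l:bad}
Every island either consists of bad cells, or has diameter at most $L$, has type at least one, and is light.
\end{lemma}

\begin{proof}
If the island has at least $U^d$ cells, each of them satisfies the first condition. Otherwise the union $F$ of its closed cells has diameter at most $L$, and has some type $m\ge1$ by (ii). A cell outside the island that meets $F_{1-\eta}$ is adjacent in $\widehat G$ to a far cell, so it is not in the sea. It is not far either, as it would then belong to the island. Hence it is nonfull. So if $F$ is not light, each cell of the island satisfies the second condition.
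\end{proof}

By Lemma \ref{l:light}(b), a light island has no three pairwise nonadjacent points. The next lemma exploits this. Its proof begins with the argument of Chv\'atal and Erd\H{o}s \cite{CE}, and the configurations it finds are of the kind described by Watkins and Mesner \cite{WM}.

\begin{lemma}\label{l:graph}
Let $H$ be a 2-connected graph with vertex partition $R\cup I$. Suppose that $R$ is a clique, that some $z\in R$ has no neighbor in $I$, and that $I$ has no three pairwise nonadjacent vertices. If $H$ is not Hamiltonian, then there is a set $Z\subset I$ with at most two neighbors outside $Z$, containing two nonadjacent vertices $u,v$ that have no common neighbor in $Z$.
\end{lemma}

\begin{proof}
Let $C$ be a longest cycle through $z$. Any missing vertex of $R$ could be inserted next to $z$, so $R\subset C$. Let $J\subset I$ be a component of $H-C$, and let $u\in J$. By maximality, no two neighbors of $J$ are consecutive on $C$, and their successors together with $u$ form an independent set. Since $H$ has no independent set of size four, $J$ has exactly two neighbors $a,b$ on $C$. Neither is $z$.

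Put $R'=R\setminus\{a,b\}$ and $Y=I\setminus(J\cup\{a,b\})$. No vertex of $Y$ is adjacent to $u$, so $Y$ is a clique. We repeatedly use the following fact.
\begin{itemize}
\item[$(*)$] No $a$--$b$ path in $H-J$ through $z$ contains an edge inside $Y$, or contains at least $|C\cap Y|$ vertices of $Y$.
\end{itemize}
Indeed, close such a path through $J$, insert the rest of $R$ next to $z$, and in the first case insert the rest of $Y$ into the given edge. The result is longer than $C$.

Let the two arcs of $C$ be $P=ax_1\dots x_jb$ and $P'=ay_1\dots y_kb$, with $z\in P$. By $(*)$ applied to $P$, the arc $P'$ contains some $y'\in Y$. Suppose that $P$ contains some $y\in Y$, say between $a$ and $z$. Following $P'$ from $a$ to $y'$ and then $P$ from $y$ to $b$ contradicts $(*)$. So all the $x_i$ lie in $R'$. If $y_1\in R'$, then following $P$ from $a$ to $z$ and $P'$ from $y_1$ to $b$ contradicts $(*)$. Thus $y_1\in Y$, and likewise $y_k\in Y$.

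Consider an edge $xy$ with $x\in R'$ and $y\in Y$, and note that $x\ne z$. In the paths below, equal consecutive vertices are identified. If $x\ne x_1$, the path $ax_1zxyy_kb$ contradicts $(*)$ unless $y=y_k$ and $k>1$. Symmetrically, if $x\ne x_j$, then $y=y_1$ and $k>1$. We cannot have $x=x_1=x_j$, since then $x=z$. Hence the only possible edges between $R'$ and $Y$ are $x_1y_1$ and $x_jy_k$, and if either is present then $k>1$.

Suppose that $x_1y_1$ is present. Then $a$ has no neighbor $x\in R'\setminus\{x_1\}$, because of the path $axzx_1y_1y_kb$. It has no neighbor $y\in Y\setminus\{y_1\}$, because of the path $ayy_1x_1\dots x_jb$. In particular $a$ is not adjacent to $z$, so $a\in I$. The same applies to $b$ if $x_jy_k$ is present.

Let $Z$ consist of $J\cup Y$, together with $a$ if $x_1y_1$ is present, and $b$ if $x_jy_k$ is present. Its outside neighbors are one of $a,x_1$ and one of $b,x_j$. It remains to find $v\in Y$ with no neighbor in $Z\cap\{a,b\}$. If neither edge is present, any $v$ will do. If only $x_1y_1$ is present take $y_k$, and if only $x_jy_k$ is present take $y_1$. If both are present, then $(*)$ applied to $ay_1x_1\dots x_jy_kb$ shows that $Y$ has a third vertex, and we take that.
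\end{proof}

We now name two local configurations. A pair $\{u,v\}\subset\cP$ of type at least one, with $\|u-v\|\le\kappa$, is \emph{weak} if at some radius in the window $u$ and $v$ are twins, and either one of their neighbors has degree at most four at that radius, or they are not twins at radius $1$.

A triple $(u,v,w)$ of distinct points of $\cP$ is a \emph{knot} if, with $\rho=\|u-w\|$,
\begin{itemize}
\item $1<\|u-v\|,\|w-v\|\le\kappa$, $\rho\le\eps$, and \eqref{e:gain} holds; and
\item the set $\{u,v,w\}_1\setminus\{u,v\}_\rho$ contains at most two points of $\cP$.
\end{itemize}
The \emph{weight} of the knot is the number of points in $\{u,v\}_\rho$.

For a cell $Q$, let $X_Q$ be the largest weight of a knot with $u\in Q$. If there is no such knot, let $X_Q$ be $1$ if $Q$ contains a point of a weak pair, and $0$ otherwise. Let $X=\sum_QX_Q$, and let $N$ be the number of points in bad cells.

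\begin{lemma}\label{l:error}
At every radius in the window, $|\bl(G)-\cir(G)-T(G)|\le\Delta(N+4X)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{l:sum} and \ref{l:bad}, it suffices to show that a difficult light island, with point set $I$, has a cell $Q$ with $|I|\le4X_Q$.

Suppose first that $I$ contains twins $u,v$, with neighbors $a,b$. Every other point of $I$ is adjacent to $u$ or $v$, so $I\subset\{u,v,a,b\}$. If the pair is weak we are done. Otherwise $a$ and $b$ have degree at least five. Each of them then lies in $R$ or has two neighbors in $R\setminus\{a,b\}$. So both $aub$ and $avb$ extend to paths with distinct ends in $R$. Hence $u,v\in\cB$, the loss is at most one, and the island is ordinary, contrary to assumption.

Now suppose that $I$ has no twins. Then $H_I$ is not Hamiltonian. Apply Lemma \ref{l:graph}, with $z$ a point in a corner cell, to get $Z,u,v$. Each point of $I\setminus\cB$ is adjacent to $u$ or $v$, and has no second neighbor in $\cB$. So we may add all these points to $Z$, and the conclusion of Lemma \ref{l:graph} then holds in $G$ itself. As $u,v$ lie in $\cB$ and are not twins, $|Z|\ge3$. As every other point of $I$ is adjacent to $u$ or $v$, we have $|I|\le|Z|+2$.

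Choose $w\in Z$ at the largest distance $\rho$ from $\{u,v\}$. It is nonadjacent to one of them, say $v$. By Lemma \ref{l:light}, $\rho=\|u-w\|\le\eps$ and the first condition for a knot holds. Since $Z\subset\{u,v\}_\rho$, every point in $\{u,v,w\}_1\setminus\{u,v\}_\rho$ is an outside neighbor of $Z$. So $(u,v,w)$ is a knot of weight at least $|Z|$.
\end{proof}

\subsection*{Stage 5: Counting the difficult islands}

We compare everything with the quantity
\[
\mu=\mu(\lambda)=\lambda^4\iint_{u,v\in S,\ 1<\|u-v\|\le\kappa}e^{-\lambda|\{u,v\}_1|}\,du\,dv,
\]
and we write $\nu=\mu+\sqrt\mu$. Splitting the integral according to the facets within distance $3$ of $u$ gives
\begin{equation}\label{e:split}
\mu=\lambda^4\sum_{m=0}^d(\ell-6)^m\int e^{-\lambda f_m}.
\end{equation}
Here each integral is over a bounded domain, and neither the domain nor the function $f_m$ depends on $\lambda$ or $n$. We have $2^{-d}\theta\le f_m\le2\theta$, and $f_m\ge V_m$ for $m\ge1$. In particular,
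\begin{equation}\label{e:ratio}
c\le\mu(\lambda+1)/\mu(\lambda)\le1-c .
\end{equation}

Fix $\delta>0$ and $m\ge2$. A pair in $W_m$ that nearly attains $V_m$ is light, so after a small dilation or contraction it satisfies $1<\|u-v\|<\kappa$. Perturbing this pair and translating it along an $m$-dimensional face shows that, for large $n$,
\begin{equation}\label{e:lower}
\mu\ge\ell^me^{-\lambda(V_m+\delta)} .
\end{equation}
Since $V_1=V_2/2$, it follows that for every fixed $\delta>0$,
\begin{equation}\label{e:heavy}
\lambda^{O(1)}\sum_{m=1}^d\ell^me^{-\lambda(V_m+\delta)}=O(\nu e^{-\delta\lambda/2}).
\end{equation}

Let $T^*$ be the number of cells containing a point of a pair that are twins throughout the window. Thus $T(G)\ge T^*/2$ at every radius in the window.

\begin{lemma}\label{l:count}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\E N=O(\nu e^{-c\lambda})$.
\item[(b)] The expected number of weak pairs is $o(\nu)$.
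\item[(c)] $\E X=o(\nu)$ and $\Var X=o(\nu)$.
\item[(d)] $\E T^*\ge c\mu$ and $\Var T^*=O(\E T^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A cluster of $j$ cells covers at most $j^d$ cells. So if $Q$ satisfies the first condition for being bad, the clusters responsible have at least $U$ cells in total. Either one of them has at least $U$ cells, or there are $U$ nonfull cells within a bounded distance of $Q$. By \eqref{e:cover} this has probability $O(q^U)\le\lambda^{O(1)}e^{-\lambda(V_d+\eta)}$. For a given $m$, the second condition concerns $O(\ell^m)$ cells, and each satisfies it with probability at most $\lambda^{O(1)}e^{-\lambda(V_m+\eta)}$. Adding a point cannot make a cell bad, so $\E N\le\lambda\sum_Q\Prb(Q\text{ is bad})$. Now use \eqref{e:heavy}.

(b) We count quadruples $u,v,a,b$, where $a,b$ are the two neighbors at the radius in question. No other point lies in $\{u,v\}_1$. If $u,v$ are not twins at radius $1$, then $a$ or $b$ lies in one of two shells of volume $O(1/\lambda)$. This case contributes $O(\mu/\lambda)$.

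Otherwise we may suppose that $a$ has degree at most four. Fix any $\eps'\in(0,1)$, and take $\eta'$ from Lemma \ref{l:light}. The pairs that are not $\eta'$-light contribute $o(\nu)$ by \eqref{e:heavy}. For the other pairs, the points $a$ within $\eps'$ of the hyperplane in Lemma \ref{l:light}(d) contribute $O(\eps'\mu)$. For any other $a$, a region of volume at least $c_0\eps'^d$ disjoint from $\{u,v\}_1$ must contain at most two further points. This has probability $o(1)$, so these $a$ contribute $o(\mu)$. Since $\eps'$ is arbitrary, (b) follows.

(c) For a triple satisfying \eqref{e:gain},
\[
2|\{u,v,w\}_1|-|\{u,v\}_1|-|\{w,v\}_1|=|(\{u\}_1\mathbin{\triangle}\{w\}_1)\setminus\{v\}_1|\ge c_0\rho^{d-1}.
\]
Also $|\{u,v\}_\rho|\le2\theta\rho^d\le c_0\rho^{d-1}/4$ when $\rho\le\eps$. So three given points form a knot with probability at most
\[
O(\lambda^2)\bigl(e^{-\lambda|\{u,v\}_1|}+e^{-\lambda|\{w,v\}_1|}\bigr)e^{-c_0\lambda\rho^{d-1}/4}.
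\]
The weight is independent of this event and has second moment $O((1+\lambda\rho^d)^2)$. By the symmetry between $u$ and $w$, the expected sum of the squared weights of all knots is at most
\[
O(\mu)\,\lambda\int_{\R^d}(1+\lambda\|y\|^d)^2e^{-c_0\lambda\|y\|^{d-1}/4}\,dy=O(\mu\lambda^{-1/(d-1)}).
\]
With (b) this gives $\E X\le\sum_Q\E X_Q^2=o(\nu)$. Each $X_Q$ depends only on the points within a bounded distance of $Q$, so $\Var X=O(\sum_Q\E X_Q^2)$.

(d) Use the scaling of the next window. Suppose that $1<\|u-v\|\le\kappa$, and that $\{u,v\}_1$ contains exactly two other points, both within $(2-\kappa)/4$ of the midpoint of $u$ and $v$. Then $u,v$ are twins throughout the present window. The expected number of such pairs is at least $c\mu(\lambda+1)$. A cell containing a twin has at most three points, so it meets at most $3\Delta$ pairs. By \eqref{e:ratio}, $\E T^*\ge c\mu$. Finally, $T^*$ is a sum of indicators with bounded range of dependence, which gives the variance bound.
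\end{proof}

\subsection*{Stage 6: Putting the windows together}

By Lemma \ref{l:count} we can choose $\zeta=\zeta(n)\to0$, with $\zeta\ge1/\log n$, such that in every window
\[
\E N\le\zeta^2\nu/\lambda^2,\qquad \E X\le\zeta^2\nu,\qquad \Var X\le\zeta^2\nu .
\]
Call a window \emph{early} if $\mu\ge1/\zeta$, and \emph{late} otherwise. By \eqref{e:ratio} the early windows precede the late ones, and by \eqref{e:lower} the first window is early.

In an early window $\nu\le2\mu$. The inequalities of Markov and Chebyshev show that
\begin{equation}\label{e:early}
N\le\zeta\mu,\qquad X\le\zeta\mu,\qquad T^*\ge c\mu
\end{equation}
with probability $1-O(\zeta/\lambda^2+1/\mu)$. By \eqref{e:ratio} the failure probabilities sum to $O(\zeta)$.

Over the late windows, \eqref{e:ratio} gives $\sum\nu=O(1/\zeta)$, so $\sum\E(N+X)=O(\zeta)$. Hence whp
\begin{equation}\label{e:late}
N=X=0\quad\text{in every late window.}
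\end{equation}
Lemma \ref{l:error} now gives the theorem in all the windows, with $\xi=O(\zeta)$.

Finally, if $C$ is large, then whp every cell in the last window is full. By Lemma \ref{l:clique} the graph is then Hamiltonian. At all larger radii it remains Hamiltonian, and so has no twins. This completes the proof of Theorem \ref{t:circ}.\qed

\section{Proof of Theorem \ref{t:hit}}

\subsection*{Large radii}

We keep the notation of Section \ref{s:circ} and assume the events shown there to hold whp. By \eqref{e:early}, there are twins throughout the early windows. In a late window, \eqref{e:late} and Lemma \ref{l:bad} show that each pair of twins lies in a light island. So it has type at least one and distance at most $\kappa$. As it is not weak, it was already a pair of twins at the start of the window, and hence at all radii in between. Thus $T(G_r)$ is nonincreasing over the late windows, and it vanishes afterward.

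Since $T(G_r)$ is right-continuous, it follows that $\tau>\omega$, and that for $r\ge\omega$ we have $T(G_r)=0$ if and only if $r\ge\tau$. By Theorem \ref{t:circ}, for these $r$ there is exactly one giant block, and it is Hamiltonian if and only if $T(G_r)=0$. This proves the equivalence for $r\ge\omega$, however slowly $\omega$ tends to infinity.

To locate $\tau$, fix $0<\delta<1$. If $V\lambda\sim(1-\delta)(2/d)\log n$, then $\mu\ge n^c$ by \eqref{e:lower} with $m=2$. The window is early, so $\tau^d\ge\lambda$. If $V\lambda\sim(1+\delta)(2/d)\log n$, then $\mu\le n^{-c}$ by \eqref{e:V} and \eqref{e:split}. The window is late, so all twins in it are at distance at most $\kappa$. The expected number of such pairs at the start of the window is $O(\mu)=o(1)$. Hence $\tau^d\le\lambda$ whp.

\subsection*{Bounded radii}

It remains to exclude a Hamiltonian giant block for $r\le\omega$, for some $\omega\to\infty$. By a diagonal argument, it is enough to do so on every fixed bounded interval.

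If $\theta r^d=1/2$, the expected number of paths with $k$ edges is at most $n2^{-k}$. So the expected number of pairs of points in a common component is $O(n)$, and whp there is no component of linear order at this or any smaller radius. The next lemma therefore finishes the proof. It uses a local modification, in the spirit of the pattern theorems for lattice clusters \cite{Mad}.

\begin{lemma}
Fix $r_0>0$. Whp there is no $r\in[r_0,1.01r_0]$ for which $G_r$ has a Hamiltonian giant block.
\end{lemma}

\begin{proof}
Rescale so that $r_0=1$; the density is then a constant. Call twins \emph{lasting} if they are twins at every radius in $[1,1.01]$.

We first describe a gadget. Take a finite subset of the surface of $[-2.5,2.5]^d$ that has a point within $0.1$ of every point of that surface. Add the three points $0.3e_2$, $1.2e_2$ and $2e_2$, and call the resulting points \emph{sites}. Linking sites at distance at most $0.9$ gives a connected graph. The gadget consists of two random points near each site, one near $0.6e_1$, and one near $-0.6e_1$. Here ``near'' means independent and uniform in the ball of radius $0.01$. Let $g$ be the number of gadget points. At each radius in $[1,1.01]$:
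\begin{itemize}
\item the gadget is 2-connected;
\item the points near $\pm0.6e_1$ are twins in it, and have no possible neighbor outside $\Omega=[-2,2]^d$;
\item every point outside $\Omega$ but within $1.01$ of $\Omega$ is adjacent to two gadget points, since it is within $0.51$ of the surface.
\end{itemize}

Tile space with translates $\Omega_i$ of $\Omega$. Let $\Omega_i^+$ and $\Omega_i^{++}$ be the concentric cubes of sides $8$ and $20$, and keep only those $i$ for which $\Omega_i^+$ lies in our cube. Put $K=\log n/\sqrt{\log\log n}$. Whp $|\cP|\le2n$, each $\Omega_i^+$ contains at most $K$ points, and only $o(n)$ points lie outside the retained $\Omega_i$. Let $\mathcal A$ be the event that these statements hold and that there is a Hamiltonian giant block at some radius in $[1,1.01]$. We must show that $\Prb(\mathcal A)\to0$.

Let $E_i$ be the set of configurations with at most $3n$ points, at most $2K$ of them in $\Omega_i^+$, that have the following property. At some radius in $[1,1.01]$ there is a block of order at least $\gamma n/2$ which contains a pair of lasting twins, and all such pairs in this block lie in $\Omega_i^{++}$.

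A configuration belongs to only $O(1)$ of the $E_i$. Indeed, if two blocks, at possibly different radii, share two vertices, then the one at the larger radius contains the other. So blocks witnessing $E_i$ and $E_j$ share at most one vertex when $\Omega_i^{++}$ and $\Omega_j^{++}$ are disjoint. For large $n$, a set of $3n$ points has at most $7/\gamma$ subsets of size at least $\gamma n/2$ that pairwise share at most one point. Thus
\begin{equation}\label{e:few}
\sum_i\Prb(\cP\in E_i)=O(1).
\end{equation}

Form $\cP^i$ from $\cP$ as follows. Delete all points in $\Omega_i$, delete each point of $\Omega_i^+\setminus\Omega_i$ independently with probability $1/2$, and add a gadget centered in $\Omega_i$. After the deletions we have a Poisson process whose law has bounded density with respect to that of $\cP$. By the Mecke formula, adding the gadget multiplies this bound by at most a constant times the $g$th power of the number of points in $\Omega_i^+$. Hence
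\begin{equation}\label{e:density}
\Prb(\cP^i\in E_i)=O(K^g)\,\Prb(\cP\in E_i).
\end{equation}

Suppose that $\mathcal A$ holds, with a Hamiltonian giant block $H$ at radius $t$. Then $H$ meets at least $\gamma n/(2K)$ of the $\Omega_i$. Fix one of them. With probability at least $2^{-K}$, the surviving points of $\Omega_i^+$ are exactly the points of $H$ in $\Omega_i^+\setminus\Omega_i$. We claim that then $\cP^i\in E_i$.

Deleting the points of $\Omega_i$ breaks a Hamilton cycle of $H$ into paths, each end of which has two neighbors in the gadget. So $H\setminus\Omega_i$ and the gadget together induce a 2-connected graph $H'$ at radius $t$. No point outside $H'$ is adjacent to the gadget. A path through outside points between two vertices of $H'$ would therefore have enlarged $H$, so $H'$ is a block. It contains the lasting twins of the gadget. A pair of twins in $H'$ not contained in $\Omega_i^{++}$ would be unaffected by the modification, and so would have been a pair of twins in the Hamiltonian block $H$. This proves the claim.

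Summing over $i$ and using \eqref{e:few} and \eqref{e:density}, we get
\[
\Prb(\mathcal A)\,2^{-K}\frac{\gamma n}{2K}\le\sum_i\Prb(\cP^i\in E_i)=O(K^g).
\]
Since $2^K=n^{o(1)}$, this gives $\Prb(\mathcal A)\le n^{-1+o(1)}$.
\end{proof}

\section{Proof of Theorem \ref{t:plane}}

The first assertion is a case of Theorem \ref{t:hit}. For the second, Theorem \ref{t:circ} shows that it suffices to find the limit of $\Prb(T(G_r)=0)$. Rescale as before, with $\lambda=r^2$. Neither \eqref{e:heavy} nor Lemma \ref{l:count}(b) requires $\lambda$ to be an integer.

Let $A(x)$ be the area common to two unit disks with centers at distance $x$. Then $A(1)=2\pi/3-\sqrt3/2$ and $A'(x)=-\sqrt{4-x^2}$, and $V=2\pi-A(1)=4\pi/3+\sqrt3/2$. The expected number of pairs of twins of type 2 is asymptotic to
\[
\frac{\lambda^2\ell^2}2\int_1^2 2\pi x\,\frac{(\lambda A(x))^2}{2}\,e^{-\lambda(2\pi-A(x))}\,dx
\sim\frac{\pi A(1)^2}{2\sqrt3}\,n\lambda^2e^{-\lambda V}\longrightarrow\beta e^{-\alpha}.
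\]

Pairs within a bounded distance of a corner contribute $O(\lambda^4e^{-\pi\lambda/4})=o(1)$. For a pair of type 1, regarded as lying in the upper half-plane, put $x=\|u-v\|\in(1,2]$ and $h=\max(u_2,v_2)\le5$. We claim that
\begin{equation}\label{e:side}
|\{u,v\}_1|\ge V/2+c(x-1+h).
\end{equation}
The union of the two whole disks has area at least $V+c(x-1)$. The mirror image of its part below the axis lies in its part above the axis. So it suffices to show that the upper part exceeds the lower by at least $ch$. Say $h=u_2$. If $h>0.1$, the part of $B(u)$ above height $1$ provides this excess. If $h\le0.1$, consider the vertical lines at distance between $0.1$ and $0.9$ from $u$, on the side away from $v$. They miss $B(v)$, and on each of them the excess is $2h$. This proves \eqref{e:side}.

The pairs of type 1 with $x-1+h\le y$ have measure $O(\ell y^3)$. So the expected number of pairs of twins of type 1 is $O(\ell\lambda e^{-\lambda V/2})=O(\lambda^{-1/2})$. Thus $\E T(G_r)\to\beta e^{-\alpha}$. The same calculation gives $\mu=O(1)$.

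Call a pair of twins $u,v$ \emph{crowded} if some other vertex $w$ of degree two lies within distance $10$ of it. The expected number of crowded pairs is $o(1)$. To see this we may ignore pairs near the corners. If $w$ is a neighbor of $u$ and $v$, then the pair is weak or, by Lemma \ref{l:light}(a), not light. Otherwise $\{u,v,w\}$ is not light, by Lemma \ref{l:light}(b), and $\{u,v,w\}_1$ contains at most four other points. These cases are covered by Lemma \ref{l:count}(b) and \eqref{e:heavy}.

Let $\chi_Q$ indicate that the cell $Q$ contains the leftmost point of a pair of twins. Then $T(G_r)-\sum_Q\chi_Q$ is at most the number of crowded pairs, so $\sum_Q\E\chi_Q\to\beta e^{-\alpha}$. Write $Q\approx Q'$ if the two cells are within distance $6$. Each $\chi_Q$ is independent of the family of all $\chi_{Q'}$ with $Q'\not\approx Q$. The Chen--Stein bound \cite[Theorem 1]{AGG} therefore gives
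\[
\Bigl|\Prb(T(G_r)=0)-e^{-\sum_Q\E\chi_Q}\Bigr|\le\sum_{Q\approx Q'}\E\chi_Q\,\E\chi_{Q'}+\sum_{Q\approx Q',\,Q\ne Q'}\E(\chi_Q\chi_{Q'}).
\]
The first sum is $O(\max_Q\E\chi_Q)=o(1)$. The second is at most a constant times the expected number of crowded pairs. This completes the proof.\qed

\section{Closing remarks and open questions}

Theorem \ref{t:hit} covers every radius, but Theorem \ref{t:circ} requires $r\to\infty$. For fixed $r$ one expects obstructions other than twins to occur with positive density, and our argument does not determine the length of the longest cycle.

\begin{question}
Does $\cir(G_r)/n$ converge in probability for every fixed $r$?
\end{question}

Twins cannot occur in a 3-connected subgraph. The natural obstruction there consists of three pairwise nonadjacent vertices of degree three with the same neighbors. Three unit disks centered at the vertices of an equilateral triangle of side one cover an area of $3\pi/2+\sqrt3$, which suggests the following question.

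\begin{question}
In the plane, does the largest 3-connected subgraph of $G_r$ become Hamiltonian, and remain so, at $(3\pi/2+\sqrt3)r^2=(1+o(1))\log n$?
\end{question}

\end{document}
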